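\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\wh}{\widehat}
\newcommand{\ove}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\ems}{\varnothing}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Arrangements with arbitrary real weights]{Circle-valued Morse theory for hyperplane arrangements with arbitrary real weights}
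\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the complement of an essential arrangement in $\cc^n$. For positive weights, Kohno and Pajitnov built $M$ from a level set $V$ of the master function by attaching $|\chi(M)|$ cells of dimension $n$, and deduced that the Novikov homology is free and concentrated in degree $n$. We prove both statements for weights of any signs under a weak condition on the critical set, and find exactly the non-negative weights for which they hold. For every real weight we show that the Novikov homology vanishes up to degree $q$ if and only if the pair $(M,V)$ is homologically $q$-connected over the group ring. It follows that the exceptional weights are cut out by balanced families of flats. We also show that these weights are not always detected by rank one local systems, nor by finite rank local systems of characteristic zero.
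\end{abstract}
\maketitle

\section{Introduction}

Let $\{H_1,\dots,H_m\}$ be an essential arrangement of affine hyperplanes in $\cc^n$, $n\geq1$, with equations $\ell_i=0$ and complement $M$. Real numbers $\al_1,\dots,\al_m$, not all zero, determine the multivalued master function $\Phi_\al=\prod\ell_i^{\al_i}$. Its modulus is single-valued, and we put
$$V_\al=\{z\in M\mid |\Phi_\al(z)|=\ve\},\qquad 0<\ve\ll1.$$
Its argument defines a homomorphism $\pi_1(M)\to\rr$, also denoted by $\al$, with value $\al_i$ on the meridian of $H_i$. Consider the following properties, where $\wh H_*$ stands for the Novikov homology.

\begin{itemize}
\item[(H)] $M$ is homotopy equivalent, relative to $V_\al$, to the space $V_\al$ with $|\chi(M)|$ cells of dimension $n$ attached.
\item[(N)] $\wh H_k(M,\al)=0$ for $k\neq n$, and $\wh H_n(M,\al)$ is free of rank $|\chi(M)|$.
\end{itemize}

T.~Kohno and A.~Pajitnov \cite{KP} proved (H) and (N) when all $\al_i$ are positive. For other weights the critical points of $\Phi_\al$ can be non-isolated or escape to the boundary, and both properties can fail. The purpose of this paper is to describe the range in which they hold.

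Y.~Liu, L.~Maxim and B.~Wang \cite{LMWtop} extended the Morse-theoretic approach to generic classes on smooth subvarieties of semi-abelian varieties. For complex rank one local systems, combinatorial conditions for vanishing outside degree $n$ were given by D.~Cohen, A.~Dimca and P.~Orlik \cite{CDO} and recently weakened by B.~Xie \cite{Xie}. In the opposite direction, A.~Suciu \cite{Strop} showed that the classes in the tropicalized jump loci of degree $\leq q$ have non-zero Novikov homology in some degree $\leq q$; see \cite{LL}, \cite{LS} for integral and twisted versions. For $q=1$ no other classes do (V.~Rogov \cite{Rogov}, Yuan Liu \cite{Liu}).

We prove (H) and (N) under a hypothesis that contains the analog of Xie's condition and the case of isolated critical points. We then give a necessary and sufficient condition for the vanishing of the Novikov homology, valid for all weights and in all degrees. Finally, we show that the description by jump loci is false in higher degrees.

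\section{Main results}

Add the hyperplane at infinity $H_0\subset\pp^n$, and put $\al_0=-\sum_{i>0}\al_i$ and $E=\{0,\dots,m\}$. Thus a {\it weight} is a vector $\al\in\rr^E$ with zero sum. We write $\supp\al=\{i\in E\mid\al_i\neq0\}$. For $X\subset E$ put
$$H_X=\bigcap_{i\in X}H_i\subset\pp^n,\qquad \al_X=\sum_{i\in X}\al_i.$$
The codimension of $H_X$ is the {\it rank} of $X$. A non-empty set $X$ is a {\it dense flat} if $H_X\neq\ems$, if $X$ contains every $i$ with $H_i\supset H_X$, and if $X$ cannot be split into two non-empty parts whose ranks add up to its rank. In particular, one-element sets are dense flats. Denote by $P(\al)$ the set of dense flats with $\al_X>0$, and by $R(\al)$ the set of those with $\al_X=0$.

\begin{defi}
A family $\BB$ of dense flats is {\it balanced} if there are numbers $c_X>0$, $X\in\BB$, such that $\sum_{X\ni i}c_X=1$ for every $i\in E$.
\end{defi}

Blowing up the subspaces $H_X$ for the dense flats $X$, in order of increasing dimension, gives the wonderful compactification $\pi:\ove M\to\pp^n$ of \cite{DP}. The boundary $D=\ove M\sm M$ has simple normal crossings. Its components $D_X$ are indexed by the dense flats, with $\pi(D_X)=H_X$ and $\pi^*H_i=\sum_{X\ni i}D_X$. The form $\omega_\al=d\Phi_\al/\Phi_\al$ is a section of the vector bundle $\Omega^1_{\ove M}(\log D)$. Let $Z_\al\subset\ove M$ be its zero set. The residue of $\omega_\al$ along $D_X$ is $\al_X$, so $D_X$ can meet $Z_\al$ only if $X\in R(\al)$.

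\begin{theo}\label{t:cells}
Let $\al\neq0$. Assume that for each connected component $Z$ of $Z_\al$ the family $\{X\mid D_X\cap Z\neq\ems\}$ has no balanced subfamily. Then {\rm(H)} and {\rm(N)} hold. In particular, they hold in each of the following cases:

1) $R(\al)$ has no balanced subfamily;

2) the set $\pi(Z_\al)\subset\pp^n$ is finite.
\end{theo}

Condition 1) is the additive form of the hypothesis of \cite[Theorem 1.4]{Xie}. It holds as soon as some index lies in no member of $R(\al)$. In the setting of \cite{KP} the set $R(\al)$ is empty. On the closure of the positive cone the answer is complete.

\begin{theo}\label{t:cone}
Let $\al\neq0$ and $\al_1,\dots,\al_m\geq0$. If no dense flat contains $\supp\al$, then {\rm(H)} and {\rm(N)} hold. Otherwise both fail, and the least $k$ with $\wh H_k(M,\al)\neq0$ equals $r-1$, where $r\leq n$ is the least rank of a dense flat containing $\supp\al$.
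\end{theo}

Before passing to arbitrary weights we fix the notation for the Novikov homology. Let $G=\pi_1(M)$ and $\La=\zz G$. The ring $\wh\La_\al$ consists of the formal sums $\sum n_gg$ having, for each $C$, finitely many terms with $\al(g)\geq C$. By definition $\wh H_*(M,\al)=H_*(M;\wh\La_\al)$.

\begin{theo}\label{t:all}
For every weight $\al\neq0$ and every $q\geq0$ the following are equivalent:

1) $\wh H_k(M,\al)=0$ for $k\leq q$;

2) $H_k(M,V_\al;\La)=0$ for $k\leq q$;

3) $\wh H_k(M,\eta)=0$ for $k\leq q$ and for every weight $\eta$ such that $\eta_X\neq0$ for all $X\in P(\al)$.

If they hold for $q=n-1$, then $\wh H_*(M,\al)$ is concentrated in degree $n$ and is stably free of rank $|\chi(M)|$.
\end{theo}

\begin{coro}\label{c:list}
Let $0\leq q<n$. The set of weights with non-zero Novikov homology in some degree $\leq q$ is a union of subspaces of the form
$$\BB^\perp=\{\al\mid\al_X=0\text{ for all }X\in\BB\},$$
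where $\BB$ is a balanced family.
\end{coro}

For the components of the first resonance variety, equations of this shape go back to A.~Libgober and S.~Yuzvinsky \cite{LY}.

In view of the case $q=1$, one might hope to test condition 1) on rank one local systems. Let $\al$ be an integer weight and $L$ a local system of finite rank over a field $\ff$. Denote by $L_\al$ the local system over $\ff(t)$ obtained by multiplying the monodromy of each $g\in G$ by $t^{\al(g)}$.

\begin{theo}\label{t:examples}
Fix one of the following classes of local systems:

1) those of finite rank over fields of characteristic different from a given prime $p$;

2) those of rank one over arbitrary fields.

\noindent There are an essential arrangement in some $\cc^n$ and an integer weight $\al\neq0$ such that $H_k(M;L_\al)=0$ for all $k\neq n$ and all $L$ in the class, while $\wh H_k(M,\al)\neq0$ for some $k<n$.
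\end{theo}

\section{The master function in the neighbourhood of $D$}\label{s:boundary}

Choose a Hermitian metric on the logarithmic tangent bundle of $\ove M$. It restricts to a complete Riemannian metric on $M$, and all norms and gradients refer to this metric. For each dense flat $X$ let $\sigma_X\geq0$ be minus the logarithm of the norm of the canonical section of $\mathcal O(D_X)$, for some Hermitian metric on this line bundle. Put $h_\al=\log|\Phi_\al|$. Then $dh_\al=\operatorname{Re}\omega_\al$ and
\begin{equation}\label{f:h}
h_\al=-\sum_X\al_X\sigma_X+(\text{a smooth function on }\ove M).
\end{equation}

Let $\al\neq0$. By compactness, $\|dh_\al\|$ is bounded away from zero outside any neighbourhood of $Z_\al$. For large $c$ the set $\{h_\al\leq-c\}$ lies close to the divisors $D_X$ with $X\in P(\al)$, and these miss $Z_\al$. So the vector field
$$w=-\grad h_\al/\|\grad h_\al\|^2$$
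is bounded on this set. Its flow gives, for $c=-\log\ve$, a diffeomorphism
\begin{equation}\label{f:product}
\{h_\al\leq-c\}\approx V_\al\times[0,\infty[.
\end{equation}

The real oriented blow-up of $\ove M$ along all the $D_X$ is a compact manifold with corners. Its interior is $M$, and it has a face $F_X$ over each $D_X$. Choose compatible collars $F_X\times[0,1]$. This means that the motions along different collars commute and preserve each other's collar coordinates. Let $s_X:M\to[0,\infty[$ be minus the logarithm of the collar coordinate, extended by zero. The difference $s_X-\sigma_X$ is bounded. Put
$$N_\al=\bigcup_{X\in P(\al)}\{s_X>0\}.$$

\begin{prop}\label{p:collar}
For $\ve$ small enough, $V_\al$ lies in $N_\al$ and the inclusion is a homotopy equivalence. In particular, the homology of the pair $(M,V_\al)$ with any local coefficients depends only on $P(\al)$.
\end{prop}

\begin{proof}
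For $c>0$ let $A_c=\{\sum\al_Xs_X\geq c\}\subset N_\al$. Moving along a collar, we can multiply $s_X$ by any factor $\geq0$, continuously in the point and in the factor. First shrink to zero all $s_X$ with $X\notin P(\al)$. Then multiply the other $s_X$ by a factor growing from $1$ to $\max(1,c/\sum\al_Xs_X)$. This homotopy preserves $N_\al$ and $A_c$, and it carries $N_\al$ into $A_c$. Thus $A_c\subset N_\al$ is a homotopy equivalence.

By \eqref{f:h} there is a constant $C$ with $A_{c+C}\subset\{h_\al\leq-c\}\subset A_{c-C}$ for large $c$. Within each of these two interleaved families the inclusions are homotopy equivalences, by the above and by \eqref{f:product}. Hence so are the inclusions between the families.
\end{proof}

\begin{lemm}\label{l:acyclic}
Let $A$ be a local system on $M$ such that $1-\gamma_X$ acts invertibly for each $X\in P(\al)$, where $\gamma_X$ is a meridian of $D_X$. Then $H_*(V_\al;A)=0$, and so $H_*(M;A)=H_*(M,V_\al;A)$. This applies to $A=\wh\La_\eta$ whenever $\eta_X\neq0$ for all $X\in P(\al)$.
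\end{lemm}

\begin{proof}
A non-empty intersection of the sets $\{s_X>0\}$ is homotopy equivalent to the intersection of the corresponding faces $F_X$. The latter is a circle bundle whose fibre is any one of the $\gamma_X$ involved. The fibre is $A$-acyclic, hence so is the total space. The Mayer--Vietoris sequence gives $H_*(N_\al;A)=0$. Finally, $\eta(\gamma_X)=\eta_X$, and if this is non-zero, a geometric series inverts $1-\gamma_X$ in $\wh\La_\eta$.
\end{proof}

\section{The homotopy type of $M$}

In this section we prove Theorem \ref{t:cells}. The idea is to perturb $h_\al$ near each component of $Z_\al$ by a different weight, chosen so that the perturbation tends to $+\infty$ at the boundary. The low sublevel sets then keep their homotopy type.

Let $Z_1,\dots,Z_l$ be the components of $Z_\al$. A family of dense flats is balanced exactly when the linear forms $\eta\mapsto\eta_X$ on the space of weights satisfy a relation with positive coefficients. By Gordan's theorem of the alternative, there is therefore a weight $\eta^i$ with $\eta^i_X<0$ whenever $D_X$ meets $Z_i$.

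Choose a smooth partition of unity $\rho_0,\dots,\rho_l$ on $\ove M$ such that for $i\geq1$ we have $\rho_i=1$ on an open neighbourhood $U_i$ of $Z_i$, and the support of $\rho_i$ meets only those $D_X$ that meet $Z_i$. For small $\delta>0$ put
$$g=\rho_0\sum_X\sigma_X+\sum_{i\geq1}\rho_ih_{\eta^i},\qquad\psi=h_\al+\delta g.$$
By \eqref{f:h} we can write $g=\sum a_X\sigma_X+u$, where $u$ and the $a_X$ are smooth on $\ove M$ and $a_X>0$. (If $D_X$ misses the support of $\rho_i$, then $\rho_i\sigma_X$ is smooth, and its coefficient can be changed to $1$ at the expense of $u$.) Put $\sigma=\max_X\sigma_X$. This is a proper function on $M$.

\begin{lemm}\label{l:estimate}
For $\delta$ small enough, $\|d\psi\|$ is bounded away from zero outside a compact subset of $M$, and all critical points of $\psi$ lie in $\bigcup U_i$. The same $\delta$ works for all nearby choices of the $\eta^i$.
\end{lemm}

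\begin{proof}
The constants below are independent of $\delta$ and locally uniform in the $\eta^i$. Consider first a point with $\sigma\geq2\log(1/\delta)$, and let $\sigma=\sigma_X$ there. The point lies in one of finitely many fixed charts in which $D$ is a union of coordinate hyperplanes and $D_X=\{z_1=0\}$. The radial field $v=-|z_1|\,\partial/\partial|z_1|$ has bounded norm, and $v\sigma_X=1+O(e^{-\sigma})$. The derivatives along $v$ of the other $\sigma_Y$, and of smooth functions on $\ove M$, are $O(e^{-\sigma})$. Therefore
$$v\psi=\delta a_X-\al_X+O\big((1+\sigma)e^{-\sigma}\big)=\delta a_X-\al_X+o(\delta).$$
Whether $\al_X$ vanishes or not, this gives $\|d\psi\|\geq C\delta$ with $C>0$.

On the compact set $\{\sigma\leq2\log(1/\delta)\}$ we have $\|\delta\,dg\|=O(\delta\log(1/\delta))$. This tends to zero with $\delta$, whereas $\|dh_\al\|$ has a positive lower bound outside $\bigcup U_i$.
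\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cells}]
Fix a small $\delta$. On $U_i$ we have $\psi=h_{\al+\delta\eta^i}$. By P.~Orlik and H.~Terao \cite{OT}, the weights whose master function has only non-degenerate critical points are dense. Move the $\eta^i$ slightly so that all $\al+\delta\eta^i$ are of this kind. Near each critical point $\psi$ is then the real part of a holomorphic Morse function. So $\psi$ has finitely many critical points, all non-degenerate and of index $n$. The metric is complete, and the Palais--Smale condition holds by Lemma \ref{l:estimate}. By Morse theory \cite{Palais}, for large $c$ the space $M$ is obtained up to homotopy from $\{\psi\leq-c\}$ by attaching $n$-cells.

Near the divisors $D_X$ with $X\in P(\al)$ we have $g=\sum\sigma_Y$, so there $g\geq0$ and $\|dg\|$ is bounded. Moreover, $g$ is bounded below on $M$. It follows that $\{\psi\leq-c\}\subset\{h_\al\leq-c\}$ for large $c$, and that $w\psi\leq-1/2$ on the larger set, if $\delta$ was chosen small enough. The flow of $w$ deformation retracts the larger set onto the smaller one. By \eqref{f:product}, $M$ is obtained from $V_\al$ by attaching $n$-cells.

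Apply Lemma \ref{l:acyclic} to the rank one real local system with monodromy $e^\al$. Comparing Euler characteristics shows that the number of cells is $|\chi(M)|$. This proves (H). The same lemma, applied to $\wh\La_\al$, shows that (H) implies (N).

It remains to check the two particular cases. The first is clear. In the second, $\pi(Z_i)$ is a point, and it lies outside some $H_j$. No flat $X$ with $D_X\cap Z_i\neq\ems$ contains $j$, whereas a balanced family covers $E$.
\end{proof}

\section{The Novikov homology for arbitrary weights}

In this section we prove Theorem \ref{t:all}, Corollary \ref{c:list} and Theorem \ref{t:cone}. Two standard facts will be used here and in the next section.

(a) A non-negative complex of free modules which is exact in degrees $\leq q$ has a contracting homotopy in these degrees. So it stays exact there after tensoring with any module.

(b) If $M'$ is the intersection of $M$ with a generic projective subspace of dimension $d$, then the pair $(M,M')$ is $d$-connected \cite{HL}. So $M$ and $M'$ have the same homology in degrees $<d$, with any local coefficients.

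\begin{prop}\label{p:integer}
Let $\al\neq0$ be an integer weight.

1) $V_\al$ fibres over the circle, and the fibre is homotopy equivalent to a finite complex of dimension $\leq n-1$.

2) For each $k$, we have $\wh H_k(M,\al)=0$ if and only if $H_k(M,V_\al;\La)=0$.

3) For each local system $L$ of finite rank over a field,
$$\dim H_k(M;L_\al)=\dim H_k(M,V_\al;L_\al)=\dim H_k(M,V_\al;L).$$
\end{prop}

\begin{proof}
The morphism $\Phi=\Phi_\al:M\to\cc^*$ is a locally trivial fibration over the complement of a finite set $S$ containing its critical values \cite{Verdier}. Take $\ve$ less than the moduli of the points of $S$. The fibre $F=\Phi^{-1}(\ve)$ is smooth and affine of dimension $n-1$, which gives 1).

Choose a closed semialgebraic disc $\Delta\subset\{|z|\geq\ve\}$ that contains $S$ in its interior and meets the circle $|z|=\ve$ only at $\ve$. The deformation retraction of $\cc^*$ onto the union of this circle and $\Delta$ lifts to $M$. By excision, for any coefficients,
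$$H_*(M,V_\al)=H_*(\Phi^{-1}(\Delta),F).$$
The function $\Phi$ has a single-valued logarithm on $\Phi^{-1}(\Delta)$. So the twist by $t^\al$ is trivial there, and 3) follows from Lemma \ref{l:acyclic}.

The semialgebraic pair $(\Phi^{-1}(\Delta),F)$ is homotopy equivalent to a finite CW pair. Lift its cells to the universal covering of $M$ within one branch of $\log\Phi$. Its chain complex over $\La$ then has the form $\La\otimes_{\zz[\ker\al]}C$, with $C$ a finitely generated free complex over $\zz[\ker\al]$. As complexes of abelian groups,
$$\La\otimes C=\bigoplus_{j\in\zz}C,\qquad\wh\La_\al\otimes C=\bigoplus_{j\geq0}C\ \oplus\ \prod_{j<0}C.$$
Each of them is exact in degree $k$ if and only if $C$ is. By Lemma \ref{l:acyclic} the second one computes $\wh H_*(M,\al)$. This proves 2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Condition 2) implies 3) by Lemma \ref{l:acyclic} and (a), and 3) contains 1).

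Assume 1). This condition is open in $\al$ (see \cite{FGS}), for the following reason. Take a finite free model of the chain complex of $M$, and a contracting homotopy over $\wh\La_\al$ in degrees $\leq q$. Truncating its entries, we get a map $\theta$ over $\La$ with $\partial\theta+\theta\partial=1-A$ in these degrees, where all group elements occurring in $A$ have $\al<0$. They also have $\al'<0$ for $\al'$ near $\al$. Then $1-A$ is invertible over $\wh\La_{\al'}$, which gives 1) for $\al'$.

The equations $\al_X=0$ are rational. So we can take $\al'$ rational, with all $\al'_X$ of the same sign as $\al_X$, and then scale it to an integer weight. Proposition \ref{p:integer} gives 2) for $\al'$. Since $P(\al')=P(\al)$, Proposition \ref{p:collar} gives 2) for $\al$.

The last assertion holds because $M$ is homotopy equivalent to a finite complex of dimension $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:list}]
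Call the weights in question exceptional. The zero weight is exceptional, and $\{0\}=\BB^\perp$ for the family of one-element flats. Let $\al\neq0$ be exceptional, and let $\BB$ be the union of all balanced subfamilies of $R(\al)$. It is non-empty by Theorem \ref{t:cells}, and it is balanced, by averaging the coefficients. Clearly $\al\in\BB^\perp$.

No non-negative relation among the forms $\eta_X$, $X\in R(\al)$, involves a flat outside $\BB$. By Farkas' lemma there is a weight $\eta$ with $\eta_X\leq0$ on $R(\al)$ and $\eta_X<0$ on $R(\al)\sm\BB$. For small $\delta>0$ the weight $\al'=\al+\delta\eta$ has $P(\al')=P(\al)$ and $R(\al')\subset\BB$. It is exceptional by Theorem \ref{t:all} and Proposition \ref{p:collar}.

Now let $\zeta\in\BB^\perp$ be non-zero. Then $P(\zeta)$ is disjoint from $\BB$, so $\al'_X\neq0$ for all $X\in P(\zeta)$. Thus condition 3) of Theorem \ref{t:all} fails for $\zeta$, and $\zeta$ is exceptional.
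\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cone}]
If $0\in X$, then $\al_X=-\sum_{i\notin X}\al_i$. So a member of $R(\al)$ containing $0$ contains $\supp\al$. If no dense flat contains $\supp\al$, then $R(\al)$ does not cover $E$, and Theorem \ref{t:cells} applies.

Otherwise $2\leq r\leq n$. Let $M'$ be a generic section of dimension $r-1$. Its dense flats are the original dense flats of rank $<r$, so (H) holds for $M'$. By Lemma \ref{l:acyclic} we have $H_k(M';\wh\La_\al)=0$ for $k<r-1$. By (b) the same is true for $M$.

Let $X\supset\supp\al$ be a dense flat of rank $r$. The projection from $H_X$ maps $M$ to the complement $M_X\subset\pp^{r-1}$ of the hyperplanes indexed by $X$, and $\al$ is induced from $M_X$. This map has a homotopy section, since near a generic point of $H_X$ it is equivalent to the projection $M_X\times\cc^*\to M_X$. As $X$ is dense, $\chi(M_X)\neq0$ \cite{Crapo}. Let $\ff$ be the field of series $\sum c_at^a$, $c_a\in\mathbb Q$, $a\in\rr$, with finitely many terms above each level. Regard it as a $\wh\La_\al$-module via $g\mapsto t^{\al(g)}$. Then $H_k(M_X;\ff)\neq0$ for some $k\leq r-1$, and hence $H_k(M;\ff)\neq0$. By (a), $\wh H_{r-1}(M,\al)\neq0$. So (N) fails, and therefore (H) fails.
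\end{proof}

\section{Comparison with local systems}

In this section we prove Theorem \ref{t:examples}. Given an integer weight $\al$, denote by $\nu(L)$ the least $k$ with $H_k(M;L_\al)\neq0$, or $\infty$ if there is none.

\subsection*{Torsion}
The first construction encodes the cohomology of a flag complex, an idea taken from M.~Bestvina and N.~Brady \cite{BB}.

We need a generic vanishing theorem. Let $T=(\cc^*)^r$, and let $\TT$ be the rank one local system over $\ff(t_1,\dots,t_r)$ with monodromies $t_i$. For a perverse sheaf $\mathcal P$ on $T$ over any field $\ff$ one has $H^k(T;\mathcal P\otimes\TT)=0$ for $k\neq0$ (\cite{GL}, \cite[Theorem 3.2]{LMWmel}). By duality the same holds with compact supports. A constructible sheaf supported in dimension $d$ has perverse cohomology only in degrees $\leq d$. Hence, for an injective morphism $Q\to T$ and a constructible sheaf $\mathcal F$ on $Q$,
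\begin{equation}\label{f:gv}
H^k_c(Q;\mathcal F\otimes\TT)=0\quad\text{for }k>\dim Q.
\end{equation}

\begin{prop}\label{p:torsion}
For each prime $p$ there are an essential arrangement, an integer weight and a number $q$ with $1\leq q<\dim M$ such that $\nu(L)\geq q$ for all $L$, $\nu(L)\geq q+1$ in characteristic $\neq p$, and $\nu(\ff_p)=q$.
\end{prop}

\begin{proof}
Take a finite $2$-dimensional simplicial complex $K$ with $H^2(K;\zz)=\zz/p$. After a subdivision we may assume that $K$ is flag and has no induced $4$-cycle \cite{PS}. Let $1,\dots,v$ be its vertices, and let $\Gamma$ be the graph joining the pairs of distinct vertices that are not adjacent in $K$. Use coordinates $a_i,b_i$ on $\cc^{2v}$, and put $b_0=0$. For each ordered pair $(i,j)$ such that $j=0$ or $ij$ is an edge of $\Gamma$, put
$$\tau_{ij}=\frac{a_i-b_j-b_i}{a_i-b_j}.$$
Let $M$ be the complement of the zeros of all numerators and denominators, and let $\tau:M\to T$ be the map with components $\tau_{ij}$. In Steps 1--4, cohomology has coefficients in $L\otimes\tau^*\TT$.

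\smallskip
{\it Step 1. The strata.} For a set of vertices $J$, let $M_J\subset M$ be the set where $b_i\neq0$ exactly for $i\in J$. Let $c(J)$ be the number of components of the subgraph of $\Gamma$ induced on $J$. One vertex from each component gives a simplex of $K$, so $c(J)\leq3$.

Forget the coordinates $a_i$ with $i\notin J$, and divide by the simultaneous scaling of the $a_i,b_i$ in each component. This maps $M_J$ onto an arrangement complement $Q_J$ of dimension $2|J|-c(J)$. The fibres are smooth and connected, of dimension $d_J=v-|J|+c(J)$. The map $\tau$ factors through $Q_J$. It is injective on $Q_J$, since for $i\in J$ the $\tau_{ij}$ determine $a_i/b_i$ and $b_j/b_i$. We have $\dim Q_J+2d_J=2v+c(J)$. So \eqref{f:gv} and the Leray spectral sequence give
$$H_c^k(M_J)=0\quad\text{for }k>2v+c(J).$$
Put $A_J=H_c^{2v+c(J)}(M_J)$.

\smallskip
{\it Step 2. If $J=I\cup\{i\}$ and $c(J)=c(I)+1$, then the connecting map $A_I\to A_J$ is onto.} We must show that $H_c^{2v+c(J)}(M_I\cup M_J)=0$. The vertex $i$ has no $\Gamma$-neighbour in $I$. Hence the projection above and $\tau_{i0}$ define a map
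$$f:M_I\cup M_J\to Q=Q_I\times\cc^*$$
with smooth connected fibres of dimension $d=d_I$, and $\tau$ factors through an injective map $Q\to T$. As in Step 1, our group equals $H_c^{\dim Q}(Q;R^{2d}f_!L\otimes\TT)$.

The submersion $f$ has a continuous section $s$: set one $b_j$ equal to $1$ in each component of $I$, and set $a_i=1$ and $a_l=1+\sum|b_j|$ for $l\notin J$. The inclusion of a tubular neighbourhood of this section induces a map $s^*L\to R^{2d}f_!L$. It is onto because the fibres are connected. By \eqref{f:gv}, applied to its kernel, our group is a quotient of $H_c^{\dim Q}(Q;s^*L\otimes\TT)$. This is zero, since the monodromy along the factor $\cc^*$ has no eigenvalue $1$.

\smallskip
{\it Step 3. Vanishing.} Filter $M$ by $|J|$. The spectral sequence has $E_1=\bigoplus H_c^*(M_J)$, and its first differential is the sum of the connecting maps. So $H_c^k(M)=0$ for $k>2v+3$, and $E_1$ in degree $2v+3$ is the sum of the $A_J$ with $c(J)=3$. We show that the first differential is onto this sum when the characteristic is not $p$. If $c(I)=2$, it sends $A_I$ into the sum of the $A_{I\cup\{l\}}$, where $l$ is adjacent in $K$ to all of $I$.

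Suppose that $c(J)=3$ and $J$ is not a triangle of $K$. One component of $J$ contains an edge $xy$ of $\Gamma$. Since $K$ has no induced $4$-cycle, the other two components are single vertices $i,i'$. Put $I=J\sm\{i\}$. A vertex $l\neq i$ adjacent in $K$ to all of $I$ would be adjacent to $i$, by the $4$-cycle $x,i,y,l$. Then $\{x,i,i',l\}$ would be a $3$-simplex. So there is no such $l$, and the image of $A_I$ is exactly $A_J$ by Step 2.

Among the groups $A_I$ with $I\in K$ or $I=\ems$, the connecting maps are onto and anticommute. So these groups form a quotient of the augmented cochain complex of $K$ with coefficients in $A_\ems$. The cokernel at the triangles is a quotient of $H^2(K;A_\ems)=0$. Thus $H_c^{2v+3}(M)=0$.

\smallskip
{\it Step 4. Non-vanishing.} Let $L=\ff_p$, and let $M_K$ be the closed union of the $M_I$ with $I\in K$ or $I=\ems$. By Step 1, $H_c^{2v+3}(M)$ maps onto $H_c^{2v+3}(M_K)$. Let $T_K\subset(\cc^*)^v$ be the union of the corresponding strata $(\cc^*\sm\{1\})^I$, the other coordinates being $1$. On $M_K$ we have $\tau_{ij}=\tau_{i0}$. The functions $(\tau_{i0},a_i)$ identify $M_K$ with an open subset of $T_K\times(\cc^*)^v$, whose fibres over $T_K$ are non-empty and Zariski open. Hence $H_c^{2v+3}(M_K)=H_c^3(T_K;\TT)$ by \eqref{f:gv}.

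Each factor $\cc^*$ is acyclic for $\TT$. So the stratum of $T_K$ indexed by $I$ has one-dimensional cohomology, in degree $|I|$, and the connecting maps are isomorphisms. Therefore $H_c^3(T_K;\TT)=H^2(K;\ff_p(t_1,\dots,t_r))\neq0$.

\smallskip
{\it Step 5. The weight.} By Poincar\'e duality we have proved the required statements for $H_*(M;L\otimes\tau^*\TT)$, with $q=2v-3$. The weights of the monomials in the $\tau_{ij}$ form a lattice of rank $r$. In its real span choose an open cone on which the set $P$ is constant, and a lattice basis $\al^1,\dots,\al^r$ in this cone. The system $L\otimes\tau^*\TT$ results from twisting $L$ successively by $\al^1,\dots,\al^r$. By Propositions \ref{p:collar} and \ref{p:integer}, its Betti numbers equal those of $L_{\al^1}$. Take $\al=\al^1$.
\end{proof}

\subsection*{Non-abelian monodromy}
The second construction uses the translated component found by Suciu for the deleted $B_3$ arrangement \cite{Stori}. Let $Y\subset\cc^3$ be the complement of the seven planes
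$$ab(a+b)(a^2-u^2)(b^2-u^2)=0.$$
Put $\lambda=a-b$, $Y_c=Y\cap\{\lambda=c\}$, and
$$\phi=\frac{b^2(a^2-u^2)}{a^2(b^2-u^2)}=1+\frac{u^2(a-b)(a+b)}{a^2(b^2-u^2)}.$$
Let $\beta$ be the weight of $\phi$, and let $\mathcal S$ be the sign local system of $\sqrt{(a+b)(b^2-u^2)}$. Call a rank one system on $Y$ {\it special} if it is the product of $\mathcal S$ and a system induced from $\cc^*$ by $\phi$. A special system has monodromy $-1$ along the orbits of scalar multiplication.

\begin{lemm}\label{l:B3}
Let $L$ be a rank one system on $Y$. Then $H_0(Y_1;L_\beta)=0$. In characteristic $\neq2$, the group $H_1(Y_1;L_\beta)$ is non-zero if and only if $L$ is special.
\end{lemm}

\begin{proof}
The first claim holds because $\beta\neq0$. View $Y_1$ as an open subset of $\pp^2$. The fibre of $\phi:Y_1\to\cc^*$ over $c\neq1$ is given by $(1-c)u^{-2}-a^{-2}+cb^{-2}=0$. It is the Cremona transform of a smooth conic, hence reduced and irreducible. The fibre over $1$ is the double line $u^2=0$.

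Outside finitely many fibres $\phi$ is a fibration, and putting back a fibre kills its meridian. So the fundamental group of a generic fibre maps onto a finitely generated normal subgroup $N\subset\pi_1(Y_1)$ with quotient $\zz*\zz/2$. The generator of $\zz$ acts on the finite-dimensional space $H_1(N;L)\otimes\ff(t)$ by $t$ times a matrix over $\ff$, so the coinvariants vanish. The five-term exact sequence gives
$$H_1(Y_1;L_\beta)=H_1\big(\zz*\zz/2;H_0(N;L_\beta)\big).$$
By the Mayer--Vietoris sequence this is non-zero exactly when $N$ acts trivially and $\zz/2$ acts by $-1$. This says that $L$ is special, because $\mathcal S|_{Y_1}$ is the sign system of $\sqrt{\phi-1}$ and $H_1(Y_1;\zz)=H_1(Y;\zz)$.
\end{proof}

Consider in $\cc^2$ the six lines $y=p_i(x)$, where the $p_i$ form three pairs
$$\pm x,\qquad\pm(2x+1),\qquad\pm(4x+7).$$
These lines are in general position. The two lines of a pair meet over $x=0,-\frac12,-\frac74$ respectively. The other twelve nodes lie over the points $x=-1,-\frac13,-\frac73,-\frac75,-3,-\frac43$, two over each. Let $C$ be the complement of these six points in $\cc$, and let $B$ be the complement of the six lines in $C\times\cc$. Let $\mathcal K$ be the sign system of $\sqrt{\prod(y-p_i)}$ on $B$.

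\begin{lemm}\label{l:base}
In characteristic $\neq2$ we have $H_1(B;\mathcal K\otimes\mathcal E)=0$ for every rank one system $\mathcal E$ on $C$. There is a rank two system $\mathcal E$ on $C$ for which this group is non-zero.
\end{lemm}

\begin{proof}
For the first claim we pass to $H^1$. We must show that an affine action of $\pi_1(B)$ on $\ff$ with linear part $\mathcal K\otimes\mathcal E^*$ has a fixed point. The meridians of the six lines act by reflections in points.

We claim that at each node the two local meridians $\mu,\mu'$, taken in a nearby vertical fibre, act by commuting maps. This is clear for the nodes over $C$. Any other node lies on a removed vertical line, which has a meridian $\gamma$ such that $\mu\mu'\gamma$ is central in the local fundamental group. Suppose the two reflections have different centres. Then $\mu\mu'\gamma$ fixes both centres and so acts trivially. Hence $\gamma$ and all its conjugates act by non-zero translations. But this vertical line meets a line of the third pair in an ordinary double point, so a conjugate of $\gamma$ commutes with a reflection. This is impossible, and the claim follows.

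By the Zariski--van Kampen theorem, the fundamental group of a generic vertical fibre modulo these fifteen commutators is the group of six lines in general position, which is abelian. So the reflections in the fibre group have a common centre, and it is the only fixed point of this group. The fibre group is normal in $\pi_1(B)$, so the point is fixed by $\pi_1(B)$.

For the second claim let $B'$ be the quotient of $B$ by $y\mapsto-y$. It is a bundle over $C$ whose fibre is $\cc$ with three punctures, and $\mathcal K$ is induced from a system $\mathcal K'$ on $B'$. The $\mathcal K'$-homology of the fibres lies in degree $1$ and forms a rank two system $\mathcal V$ on $C$. For $\mathcal E=\mathcal V^*$ we get
$$H_1(B';\mathcal K'\otimes\mathcal E)=H_0(C;\mathcal V\otimes\mathcal V^*)\neq0.$$
Since $2$ is invertible, this is a direct summand of $H_1(B;\mathcal K\otimes\mathcal E)$.
\end{proof}

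\begin{prop}\label{p:nonab}
There are an essential arrangement in $\cc^{14}$ and an integer weight such that every rank one system has $\nu\geq6$, every rank one system in characteristic $\neq2$ has $\nu\geq8$, and some rank two system over $\ff_3$ has $\nu\leq7$.
\end{prop}

\begin{proof}
Put
$$M=\{(x,y,z_1,\dots,z_6)\in C\times\cc\times Y^6\mid\lambda(z_i)=y-p_i(x)\text{ for all }i\},$$
and let $\al$ be the weight of $\prod\phi(z_i)$. The hyperplanes coming from $C$ and from the six copies of $Y$ are distinct. So every rank one system on $M$ is a product of systems $\mathcal E,L_1,\dots,L_6$ induced from these factors.

Stratify $M$ according to the set of lines through $(x,y)$. Dividing $z_i$ by $y-p_i(x)$ when this is non-zero, we identify the strata of codimension $0$, $1$, $2$ with
$$B\times Y_1^6,\qquad C_i\times Y_0\times Y_1^5,\qquad Y_0^2\times Y_1^4.$$
Here $C_i$ is the part of the $i$-th line over $C$, punctured where it meets the other line of its pair. On each stratum the coefficients form an external product. The monodromy of the first factor around $y=p_j(x)$ is that of $L_j$ along the scalar orbits. By the Gysin sequences, a stratum of codimension $c$ contributes to $H_k(M)$ only through its $H_{k-2c}$. By Lemma \ref{l:B3}, the three kinds of strata contribute only in degrees $\geq6$, $\geq7$, $\geq8$ respectively. Thus $\nu\geq6$.

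Let the characteristic be $\neq2$. A contribution in degree $7$ from codimension $1$ requires all $L_j$ with $j\neq i$ to be special, and $H_0(C_i)\neq0$. But then the monodromy at the puncture is $-1$, so there is none. A contribution in degree $\leq7$ from the open stratum requires at least five special $L_j$, whence $H_0(B)=0$. So it requires all six to be special and $H_1(B;\mathcal K\otimes\mathcal E)\neq0$. Lemma \ref{l:base} excludes this, and $\nu\geq8$.

Finally, work over $\ff_3$, take all $L_j=\mathcal S$, and take the rank two system $\mathcal E$ of Lemma \ref{l:base}. The monodromy along the scalar orbits in $Y_0$ is $-1$, so the strata of positive codimension are acyclic. The open stratum has $H_7\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:examples}]
It suffices to find an arrangement, an integer weight and a number $n$ with $2\leq n\leq\dim M$, such that $\nu\geq n$ on the given class and $\nu(L)<n$ for some other $L$ of finite rank. Indeed, by (b) these properties pass to a generic section of dimension $n$, which has the same fundamental group and no homology above degree $n$. After extending scalars to $\ff((t^{-1}))$, the system $L_\al$ becomes a $\wh\La_\al$-module. So by (a) the Novikov homology is non-zero in some degree $<n$.

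For the first class use Proposition \ref{p:torsion}, with $n=q+1$. For the second, multiply the complement from Proposition \ref{p:nonab} by two copies of the one from Proposition \ref{p:torsion} with $p=3$, and multiply the master functions. By the K\"unneth formula $\nu$ is additive. A rank one system has $\nu\geq8+2q$ in characteristic $\neq2$, and $\nu\geq6+2(q+1)$ in characteristic $2$. Some rank two system over $\ff_3$ has $\nu\leq7+2q$. Take $n=2q+8$.
\end{proof}

\section{Non-essential arrangements and further remarks}

The complement of an affine arrangement of rank $l<n$ is the product of $\cc^{n-l}$ and the complement of an essential arrangement in $\cc^l$, and the master functions come from the second factor. So Theorems \ref{t:cells}--\ref{t:all} and Corollary \ref{c:list} carry over, with $l$ in place of $n$ and with the flats and critical sets of the essential factor.

\begin{rema}
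The tropical bounds of \cite{Strop} and \cite{LL} are not sharp for arrangements in higher degrees. Take the second example of Theorem \ref{t:examples}. Let $L$ be a rank one system over a valued field, such that the valuation of its monodromy is a non-zero multiple of $\al$. By Lemma \ref{l:acyclic} and Proposition \ref{p:integer}, $L$ and $L_\al$ have the same Betti numbers, so $H_k(M;L)=0$ for $k<n$. Thus the directions $\pm\al$ lie outside the tropicalized jump loci of degree $\leq n-1$. Yet both have non-zero Novikov homology in these degrees, by Corollary \ref{c:list}.
\end{rema}

\begin{rema}
Two questions are not settled here. We do not know whether the stably free module in Theorem \ref{t:all} is free when the hypothesis of Theorem \ref{t:cells} fails. Also, Corollary \ref{c:list} gives a finite combinatorial list of candidate subspaces, but to decide whether a given one occurs we still need condition 2) of Theorem \ref{t:all} at a generic point of it.
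\end{rema}

\end{document}
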